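\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\bu}{\bar u}
\newcommand{\bv}{\bar v}
\newcommand{\so}{{\scriptscriptstyle\mathrm{I}}}
\newcommand{\st}{{\scriptscriptstyle\mathrm{II}}}
\newcommand{\rvec}{|0\rangle}
\newcommand{\lvec}{\langle0|}
\newcommand{\vn}{\varnothing}
\newcommand{\hS}{\widehat S}

\begin{document}

\begin{center}
{\Large\bf Sum formula and Gaudin norm in $\fo_{2n+1}$ invariant models\\[1ex]
from the exchange of two sub-chains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
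\end{center}

\begin{abstract}
We give a short proof of the two main theorems of Liashyk, Pakuliak and Ragoucy
on scalar products in $\fo_{2n+1}$ invariant integrable models: the sum formula
for off-shell Bethe vectors, and the Gaudin determinant for the norm of on-shell
ones. The starting point is that the scalar product in a composite model does not
depend on the order of the two sub-chains. This leads to a triangular linear
equation for the highest coefficient. The sum formula and the residues of the
highest coefficient follow from the uniqueness of its solution. We also obtain
a closed expression for the highest coefficient.
\end{abstract}

\section{Introduction}

In a model solved by the algebraic Bethe ansatz, the study of form factors and
correlation functions begins with two formulas. The \emph{sum formula} writes the
scalar product of two off-shell Bethe vectors in terms of the vacuum eigenvalues
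and of a universal rational function, the highest coefficient. The \emph{Gaudin
formula} identifies the norm of an on-shell Bethe vector with the Jacobian of the
Bethe equations.

The norm formula was conjectured in \cite{Gau,GMW}. Both formulas were established
for $\gl_2$ invariant models by Korepin \cite{Kor}, see also \cite{IK}, for $\gl_3$
by Reshetikhin \cite{Res}, and for $\gl_{m|n}$ by Hutsalyuk, Liashyk, Pakuliak,
Ragoucy and Slavnov \cite{HLPRSa,HLPRSb}. Other approaches to the norm are those
of \cite{TV} for $\gl_n$ and of \cite{vD} for the $q$-boson model.

Off-shell Bethe vectors for $\fo_{2n+1}$ were constructed in \cite{LPRS,LP} and
studied further in \cite{LPRrec,LPRcl,LPRdy}. The sum formula and the Gaudin
formula for these vectors are the main theorems of Liashyk, Pakuliak and Ragoucy
in \cite{LPR}, which contains the only proof known to us for general $n$. That
proof combines the action formulas of the monodromy entries with the recurrence
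relations for Bethe vectors. An induction on the rank finds which vacuum
eigenvalues occur in the scalar product, and the coproduct formula factorizes
their coefficients. Recurrence relations are then derived for the highest
coefficient. Its residues come from a double induction, based on the results for
$\gl_2$ and $\gl_n$.

Here we replace these calculations by one observation. The monodromy matrices
$T^aT^b$ and $T^bT^a$ have the same vacuum eigenvalues, so they give the same
scalar products. By the coproduct formula, this relates the scalar products of an
arbitrary model $a$ to those of one fixed spin chain $b$. We define the highest
coefficient by a triangular linear equation attached to $b$, and use the uniqueness
of its solution three times: for the sum formula, for the relation between its two
highest coefficients, and for the residues. There is no induction on the rank, no
distinction between colors, and no use of scalar products for smaller algebras.
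We take from the literature only the general shape of the Bethe vectors, their
coproduct formula and the existence of the fundamental Yangian modules. These are
inputs of \cite{LPR} as well, and none of them concerns scalar products.

Several ideas are borrowed. Composite models go back to \cite{IK}, and formula
\eqref{eq:Sab} for their scalar products is used in \cite{HLPRSa,LPR}. The way we
exploit the exchange of $a$ and $b$ is a non-abelian form of a classical argument
in group cohomology, known as Sah's lemma \cite{Sah}. Shifting one set of variables
and summing over poles, as in proposition \ref{prop:closed}, is familiar from
scattering amplitudes \cite{BCFW}. The final induction for the norm is Korepin's
\cite{Kor}, in the form used in \cite{HLPRSb,LPR}.

Section \ref{sec:models} describes the models, and section \ref{sec:BV} states the
properties of Bethe vectors that we quote. Section \ref{sec:sum} proves the sum
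formula, theorem \ref{thm:sum}. In section \ref{sec:anal} we find the poles and
residues of the highest coefficient, together with a closed expression for it.
The Gaudin formula is theorem \ref{thm:gaudin}, proved in section \ref{sec:gaudin}.

\section{Models with $\fo_{2n+1}$ symmetry}\label{sec:models}

\paragraph{The monodromy matrix.}
Fix $n\geq1$ and $c\neq0$. Matrix indices run from $-n$ to $n$, and
$\mathsf e_{i,j}$ are the matrix units. The $R$-matrix is
\begin{equation*}
R(z)=\mathbf I\otimes\mathbf I
+\frac cz\sum_{i,j}\mathsf e_{i,j}\otimes\mathsf e_{j,i}
-\frac{c}{z+c(n-\frac12)}\sum_{i,j}\mathsf e_{i,j}\otimes\mathsf e_{-i,-j}\,.
\end{equation*}
As in \cite{LPR}, the entries of the monodromy matrix are series
$T_{i,j}(z)=\delta_{i,j}+O(z^{-1})$ with operator coefficients, subject to
\begin{equation}\label{eq:rtt}
R(z-w)\,T_1(z)\,T_2(w)=T_2(w)\,T_1(z)\,R(z-w)\,.
\end{equation}
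Multiplying $T(z)$ by a scalar series changes neither the Bethe vectors nor the
functions $\alpha_s$ below, so we leave this factor free.

\paragraph{Generalized models.}
A \emph{model} is a monodromy matrix acting in a space $\mathcal H$, with a vector
$\rvec$ and a covector $\lvec$ such that $\langle0|0\rangle=1$ and
\begin{equation}\label{eq:vac}
T_{i,j}(z)\rvec=\delta_{i,j}\lambda_i(z)\rvec\,,\qquad
\lvec T_{j,i}(z)=\delta_{i,j}\lambda_i(z)\lvec\,,\qquad i\geq j\,.
\end{equation}
We set $\alpha_s(z)=\lambda_s(z)/\lambda_{s+1}(z)$ for $s=0,\dots,n-1$.

The map $T_{i,j}\mapsto T_{j,i}$ is an anti-morphism of the relations
\eqref{eq:rtt}. Hence the operators $\phi\mapsto\phi\,T_{j,i}(z)$ on covectors are
the entries $(i,j)$ of another model, the \emph{dual} one. It has the same
$\lambda_i$, and the roles of $\rvec$ and $\lvec$ are exchanged.

Two models $a$ and $b$ define a \emph{composite} model $ab$ in
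$\mathcal H^a\otimes\mathcal H^b$, with $T^{ab}(z)=T^a(z)T^b(z)$ and
$\lambda^{ab}_i=\lambda_i^a\lambda_i^b$. Its dual is the composite of the two duals,
taken in the opposite order.

\paragraph{Reference models.}
Put $c_0=c/2$ and $c_s=c$ for $s>0$. For any complex numbers
$\bar\xi=(\xi_0,\dots,\xi_{n-1})$ there is a finite-dimensional model in which
$T(z)$ is rational and
\begin{equation}\label{eq:ref}
\alpha_s(z)=\frac{z-\xi_s+c_s}{z-\xi_s}\,,\qquad s=0,\dots,n-1\,.
\end{equation}
It is a tensor product of the $n$ fundamental modules, and $\lvec$ is the
projection on the highest weight line. See theorem 5.16 of \cite{AMR} and the
construction of these modules, in section 5 there, from the spinor and vector
representations. The conventions are related by $T_{i,j}(z)=t_{j,i}(z/c)$.
We call such a model a \emph{reference model}.

\paragraph{Notations.}
Each Bethe parameter carries a color $s\in\{0,\dots,n-1\}$. A finite set of such
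parameters is written $\bu$, and $\bu^{(s)}$ is its part of color $s$. When its
elements are numbered we write $\bu_k=\bu\setminus\{u_k\}$. A pair $(\bv|\bu)$ is
\emph{balanced} if $|\bv^{(s)}|=|\bu^{(s)}|$ for all $s$. Let
\begin{equation*}
g(x,y)=\frac c{x-y}\,,\quad h(x,y)=\frac{x-y+c}c\,,\quad
\gamma_0(x,y)=\frac{x-y+c/2}{x-y}\,,\quad
\gamma_s(x,y)=\frac{g(x,y)}{h(y,x)}\quad(s>0).
\end{equation*}
For $x$ of color $s$ and $y$ of color $p$ we put $\alpha(x)=\alpha_s(x)$ and
\begin{equation}\label{eq:Omega}
\Omega(x|y)=\begin{cases}
\gamma_s(x,y),&p=s,\\ h(y,x),&p=s+1,\\ 1/g(x,y),&p=s-1,\\ 1,&|p-s|>1.
\end{cases}
\end{equation}
A set in an argument of $\alpha$, $g$, $h$ or $\Omega$ means the product over its
elements, and an empty product is $1$. Thus $\Omega(\bar x|\bar y)$ is the function
with the same name in \cite{LPR}. In a partition $\bu\vdash\{\bu_\so,\bu_\st\}$
either part may be empty.

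\paragraph{Bethe vectors.}
We denote by $\BB(\bu)$ the off-shell Bethe vectors of \cite{LPRS,LP}, normalized
as in \cite{LP,LPR}. The dual vectors $\CC(\bv)$ are the Bethe vectors of the dual
model, and the scalar product is $S(\bv|\bu)=\CC(\bv)\,\BB(\bu)$. The vector
$\BB(\bu)$ is \emph{on-shell} if $\bu=\{u_1,\dots,u_N\}$ satisfies the Bethe equations
\begin{equation}\label{eq:BE}
\Gamma_j(\bu):=\alpha(u_j)\,\frac{\Omega(\bu_j|u_j)}{\Omega(u_j|\bu_j)}=1\,,
\qquad j=1,\dots,N\,.
\end{equation}

\section{Known properties of Bethe vectors}\label{sec:BV}

We use the following three facts about $\BB(\bu)$ and no others.

\begin{itemize}
\item[(B1)] \emph{Shape.} The vector $\BB(\bu)$ is symmetric in the parameters of
each color. It is obtained by applying to $\rvec$ a polynomial in the operators
$T_{i,s+1}(u)/\lambda_{s+1}(u)$, where $u\in\bu^{(s)}$ and $i\leq s$. The
coefficients are rational functions of the differences of the parameters, the same
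for all models. If $T_{i,j}$ is given the weight $e_j-e_i$, where $e_{-i}=-e_i$,
then every monomial has weight $\sum_s|\bu^{(s)}|\,(e_{s+1}-e_s)$.

\item[(B2)] \emph{Normalization.} $\BB(\vn)=\rvec$, and
$\BB(u)=T_{s,s+1}(u)\rvec/\lambda_{s+1}(u)$ for a single parameter of color $s$.

\item[(B3)] \emph{Coproduct formula.} In a composite model,
\begin{equation}\label{eq:cop}
\BB^{ab}(\bu)=\sum_{\bu\vdash\{\bu_\so,\bu_\st\}}
\Omega(\bu_\so|\bu_\st)\,\alpha^a(\bu_\st)\;
\BB^a(\bu_\so)\otimes\BB^b(\bu_\st)\,.
\end{equation}
\end{itemize}

For (B1) and (B2) see \cite[sections 3.2 and 4]{LP} and \cite{LPRrec}. The values
of the coefficients in (B1) will play no role. Property (B3) is the defining
property of weight functions in \cite{EKP}, and \cite{LPR} counts it among the
conditions that specify the Bethe vectors. A proof within the $RTT$ presentation
is in \cite[section 6]{LPRcl}, and the vectors considered there are identified
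with projections of currents in \cite{LPRdy}. For $n=1$, it is the $\gl_2$ formula
of \cite{IK} with $c$ replaced by $c/2$, through the correspondence of \cite{LPRS}.

\section{Sum formula for the scalar product}\label{sec:sum}

In this section the Bethe parameters are independent variables. All scalar
quantities lie in the field of fractions of the ring of power series in their
inverses. This field contains the rational functions.

\begin{lemma}\label{lem:univ}
Two models with the same functions $\lambda_i$ have the same scalar products.
Moreover $S(\bv|\bu)=S(\bu|\bv)$, and $S(\bv|\bu)=0$ unless $(\bv|\bu)$ is balanced.
\end{lemma}

\begin{proof}
By (B1), the first claim follows if $\lvec T_1(z_1)\cdots T_m(z_m)\rvec$ is the same
in the two models. This is standard, and we include a proof by induction on $m$.
Put $U=T_2(z_2)\cdots T_m(z_m)$. Let $A$ and $B$ be the differences between the
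values, in the two models, of $\lvec T_1(z_1)U\rvec$ and of $\lvec UT_1(z_1)\rvec$.
By \eqref{eq:vac} and the induction hypothesis, $A$ is strictly lower triangular
and $B$ is strictly upper triangular in the first auxiliary space. By \eqref{eq:rtt},
\begin{equation*}
\mathcal R\,A=B\,\mathcal R\,,\qquad
\mathcal R=R_{1m}(z_1-z_m)\cdots R_{12}(z_1-z_2)\,.
\end{equation*}
At $z_1=\infty$ this linear system for the triangular pair $(A,B)$ reads $A=B$ and
has only the zero solution. So it has full column rank over the rational functions,
and $A=B=0$.

Comparing a model with its dual gives $S(\bv|\bu)=S(\bu|\bv)$. Next, let
$K=\mathrm{diag}(k_i)$ with $k_0=1$ and $k_{-i}=k_i^{-1}$. Since $K\otimes K$ commutes
with $R$, the matrix $KT(z)K^{-1}$ defines a model with the same $\lambda_i$. By (B1)
its scalar product is
$S(\bv|\bu)\prod_s(k_s/k_{s+1})^{|\bu^{(s)}|-|\bv^{(s)}|}$. This equals $S(\bv|\bu)$
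for all $K$, which gives the last claim.
\end{proof}

We now abbreviate the sums over partitions. A \emph{kernel} $A$ assigns to each
balanced pair a function $A(\bv|\bu)$, symmetric in every $\bv^{(s)}$ and every
$\bu^{(s)}$. The product of two kernels is
\begin{equation}\label{eq:star}
(A*B)(\bv|\bu)=\sum_{\rm part}\Omega(\bu_\so|\bu_\st)\,\Omega(\bv_\st|\bv_\so)\,
A(\bv_\so|\bu_\so)\,B(\bv_\st|\bu_\st)\,.
\end{equation}
Here and below, $\sum_{\rm part}$ runs over $\bu\vdash\{\bu_\so,\bu_\st\}$ and
$\bv\vdash\{\bv_\so,\bv_\st\}$ with $(\bv_\so|\bu_\so)$ balanced. The product is
associative because $\Omega$ is multiplicative in both arguments. Its unit is the
kernel equal to $1$ on $(\vn|\vn)$ and to $0$ elsewhere. A kernel with
$A(\vn|\vn)=1$ has a two-sided inverse $A^{-1}$, given by a geometric series that
terminates on each pair. The transposed kernel $A^\top(\bv|\bu)=A(\bu|\bv)$
satisfies $(A*B)^\top=B^\top*A^\top$.

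For a model $a$ we set
\begin{equation*}
\hS_a(\bv|\bu)=\frac{S^a(\bv|\bu)}{\alpha^a(\bu)}\,,\qquad
\theta_a(\bv|\bu)=\frac{\alpha^a(\bv)}{\alpha^a(\bu)}\,.
\end{equation*}
We write $\theta_aA$ and $\theta_a^{-1}A$ for the pointwise product and quotient.
The maps $A\mapsto\theta_aA$ are automorphisms of the product $*$, and they commute
with one another.

\begin{lemma}\label{lem:exchange}
For any two models $a$ and $b$,
\begin{equation}\label{eq:exchange}
(\theta_b\hS_a)*\hS_b=(\theta_a\hS_b)*\hS_a\,.
\end{equation}
\end{lemma}

\begin{proof}
Property (B3) for the dual of $ab$ reads
\begin{equation*}
\CC^{ab}(\bv)=\sum_{\bv\vdash\{\bv_\so,\bv_\st\}}
\Omega(\bv_\st|\bv_\so)\,\alpha^b(\bv_\so)\;\CC^a(\bv_\so)\otimes\CC^b(\bv_\st)\,.
\end{equation*}
Pair this with \eqref{eq:cop} and divide by $\alpha^a(\bu)\alpha^b(\bu)$. Only
balanced terms survive, and we get
\begin{equation}\label{eq:Sab}
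\hS_{ab}=(\theta_b\hS_a)*\hS_b\,.
\end{equation}
The models $ab$ and $ba$ have the same $\lambda_i$, so $\hS_{ab}=\hS_{ba}$ by lemma
\ref{lem:univ}.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $b$ be a reference model. Exactly one kernel $Y$ satisfies
\begin{equation}\label{eq:main}
\theta_bY=\hS_b*Y\,,\qquad Y(\vn|\vn)=1\,,
\end{equation}
and its values are rational functions.
\end{lemma}

\begin{proof}
Moving the term with $\bu_\so=\vn$ to the left, the equation becomes
\begin{equation}\label{eq:rec}
\big(\theta_b(\bv|\bu)-1\big)\,Y(\bv|\bu)=\sum_{{\rm part},\ \bu_\so\neq\vn}
\Omega(\bu_\so|\bu_\st)\,\Omega(\bv_\st|\bv_\so)\,
\hS_b(\bv_\so|\bu_\so)\,Y(\bv_\st|\bu_\st)\,.
\end{equation}
By \eqref{eq:ref}, $\theta_b-1$ is a non-zero rational function on every non-empty
pair. The kernel $\hS_b$ is rational too. So \eqref{eq:rec} determines $Y$ by
induction on $|\bu|$.
\end{proof}

\begin{prop}\label{prop:Z}
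There is a rational kernel $Z$, with $Z(\vn|\vn)=1$, such that for every model $a$
\begin{equation}\label{eq:cob}
\hS_a=(\theta_aZ)*Z^{-1}\,.
\end{equation}
It satisfies $Z^{-1}=Z^\top$.
\end{prop}

\begin{proof}
Fix a reference model $b$, and let $Z$ be the solution of \eqref{eq:main}. Given
$a$, put $Y=\theta_a^{-1}(\hS_a*Z)$. Using \eqref{eq:main} and then
\eqref{eq:exchange},
\begin{equation*}
\theta_bY=\theta_a^{-1}\big((\theta_b\hS_a)*\hS_b*Z\big)
=\theta_a^{-1}\big((\theta_a\hS_b)*\hS_a*Z\big)=\hS_b*Y\,.
\end{equation*}
Hence $Y=Z$ by lemma \ref{lem:unique}, which is \eqref{eq:cob}.

Now put $Y=(Z^{-1})^\top$. The symmetry of $S$ means that
$\hS_b^\top=\theta_b^{-1}\hS_b$. So the transpose of \eqref{eq:cob} for $a=b$ is
$\theta_b^{-1}\hS_b=Y*(\theta_b^{-1}Y^{-1})$, that is, $\hS_b*Y=\theta_bY$. Again
$Y=Z$.
\end{proof}

The kernel $Z$ is the \emph{highest coefficient}. By \eqref{eq:cob}, it solves
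\eqref{eq:main} for every reference model. Multiplying \eqref{eq:cob} by
$\alpha^a(\bu)$ and writing out the product gives the first main theorem
of \cite{LPR}.

\begin{thm}\label{thm:sum}
In every model and for every balanced pair,
\begin{equation}\label{eq:sum}
S(\bv|\bu)=\sum_{\rm part}\Omega(\bu_\so|\bu_\st)\,\Omega(\bv_\st|\bv_\so)\,
Z(\bv_\so|\bu_\so)\,Z(\bu_\st|\bv_\st)
\prod_{s=0}^{n-1}\alpha_s(\bv_\so^{(s)})\,\alpha_s(\bu_\st^{(s)})\,,
\end{equation}
where $Z$ is a rational function that does not depend on the model.\qed
\end{thm}

\section{Analytical properties of the highest coefficient}\label{sec:anal}

A \emph{pole} of a rational function of $(\bv|\bu)$ is an irreducible factor of its
reduced denominator. We call it \emph{mixed} if it involves variables from both
$\bv$ and $\bu$. In a reference model, $\hS_b(\bv|\bu)$ is a finite sum of products
of a rational function of $\bv$ and a rational function of $\bu$. It therefore has
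no mixed pole.

\begin{prop}\label{prop:res}
The mixed poles of $Z$ are simple, and occur only where a parameter of the first
set meets a parameter of the same color in the second. For $x$ and $y$ of the same
color,
\begin{equation}\label{eq:res}
Z(\bv,y\,|\,\bu,x)=g(x,y)\,\Omega(x|\bv)\,\Omega(\bu|x)\,Z(\bv|\bu)+reg.,
\end{equation}
where $reg.$ has no pole at $y=x$.
\end{prop}

\begin{proof}
The relations \eqref{eq:rtt} contain
\begin{equation*}
[T_{s+1,s}(y),T_{s,s+1}(x)]
=g(x,y)\big(T_{s,s}(y)T_{s+1,s+1}(x)-T_{s,s}(x)T_{s+1,s+1}(y)\big)\,.
\end{equation*}
With (B2), this gives $S(y|x)=g(x,y)\big(\alpha(y)-\alpha(x)\big)$.
Hence\footnote{This fixes the sign in \eqref{eq:res}. It agrees with
\cite[proposition 3.1]{HLPRSb}. In the residue formula of \cite{LPR} the arguments
of $g$ appear in the opposite order.} $Z(y|x)=g(x,y)$.

We prove the first claim by induction on $|\bu|$. Let $|\bu|\geq2$, and let $p$ be
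an irreducible polynomial involving both sets. The locus where $\bv=\bu$ as colored
multisets has codimension $|\bu|$, so there is a point with $p=0$ and $\bv\neq\bu$.
At this point \eqref{eq:ref} gives
\begin{equation*}
\theta_b=\prod_{s=0}^{n-1}\frac{q_s(\xi_s-c_s)}{q_s(\xi_s)}\,,\qquad
q_s(\xi)=\frac{\prod_{v\in\bv^{(s)}}(v-\xi)}{\prod_{u\in\bu^{(s)}}(u-\xi)}\,.
\end{equation*}
Each factor depends on its own $\xi_s$ and tends to $1$ at infinity. Some $q_s$ is
a non-constant rational function, hence is not periodic. So for generic $\bar\xi$
the function $\theta_b$ is regular and different from $1$ at our point, and $p$ is
not a pole of $1/(\theta_b-1)$. Write \eqref{eq:rec} for this reference model. It
shows that the order of the pole of $Z(\bv|\bu)$ at $p$ is at most the largest such
order among the smaller $Z(\bv_\st|\bu_\st)$. The first claim follows.

We can therefore define a kernel, depending on the parameter $x$, by
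\begin{equation*}
Y(\bv|\bu)=\lim_{y\to x}
\frac{Z(\bv,y\,|\,\bu,x)}{g(x,y)\,\Omega(x|\bv)\,\Omega(\bu|x)}\,,
\qquad Y(\vn|\vn)=1\,.
\end{equation*}
Evaluate $\theta_bZ=\hS_b*Z$ on the pair $(\bv,y\,|\,\bu,x)$, divide by $g(x,y)$ and
let $y\to x$. On the left, $\theta_b$ tends to $\theta_b(\bv|\bu)$. On the right,
$\hS_b$ has no mixed pole, so only the terms with both $x$ and $y$ in the factor $Z$
survive. Their weight in \eqref{eq:star} contains the extra factor
$\Omega(\bu_\so|x)\,\Omega(x|\bv_\so)$, while $Z$ contributes
$\Omega(x|\bv_\st)\,\Omega(\bu_\st|x)\,Y(\bv_\st|\bu_\st)$. Cancelling
$\Omega(x|\bv)\,\Omega(\bu|x)$ from both sides leaves $\theta_bY=\hS_b*Y$. Thus
$Y=Z$ by lemma \ref{lem:unique}.
\end{proof}

These residues determine $Z$. We need the resulting formula only to locate the
remaining poles, so that the norm formula holds without a genericity assumption.

\begin{prop}\label{prop:closed}
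Let $N=|\bu|$. Then
\begin{equation}\label{eq:closed}
Z(\bv|\bu)=\sum\ \prod_{j=1}^N\frac{c}{d_j-d_{j-1}}
\prod_{j<k}\Omega(v_j|v_k)\,\Omega(u_k|u_j)\,,\qquad d_j=u_j-v_j\,,\quad d_0=0\,.
\end{equation}
The sum runs over all orderings $(v_1,\dots,v_N)$ of $\bv$ and $(u_1,\dots,u_N)$ of
$\bu$ in which $v_j$ and $u_j$ have the same color for each $j$. In particular,
every non-mixed pole of $Z$ is a pole of some $\Omega(v_j|v_k)$ or $\Omega(u_j|u_k)$.
\end{prop}

\begin{proof}
Let $\bv+t$ denote $\bv$ with all its elements shifted by $t$. By (B1), the kernel
$Z(\bv+t|\bu+t)$ solves \eqref{eq:main} for the reference model $T^b(z+t)$, so it
equals $Z$. Each of the finitely many polar hypersurfaces of $Z(\bv|\bu)$ is then
invariant under this simultaneous shift. In particular, a pole that involves only
$\bv$ depends only on differences.

Fix generic $\bv,\bu$ with $N\geq1$, and consider $Z(\bv+t|\bu)$ as a function of
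$t$. By the above, its poles all come from the mixed poles of $Z$. It vanishes at
$t=\infty$, by induction on $N$ in \eqref{eq:rec}. Indeed, $\theta_b$ tends to
$1/\alpha^b(\bu)\neq1$, the factors $\Omega$ do not depend on $t$, and
$\CC^b(\bv_\so+t)\to0$ for $\bv_\so\neq\vn$ by (B1), because the off-diagonal
entries of $T$ vanish at infinity. So $Z(\bv+t|\bu)$ is the sum of its polar parts,
which are given by \eqref{eq:res}. At $t=0$ this reads
\begin{equation*}
Z(\bv|\bu)=\sum_{j,k}g(u_j,v_k)\,\Omega(v_k|\bv_k)\,\Omega(\bu_j|u_j)\,
Z(\bv_k+u_j-v_k\,|\,\bu_j)\,,
\end{equation*}
where $u_j$ and $v_k$ have the same color. Iterating gives \eqref{eq:closed}. The
last claim holds because every $d_j-d_{j-1}$ is mixed.
\end{proof}

\subsection{Coinciding parameters in the scalar product}

A set of colored complex numbers $\{u_1,\dots,u_N\}$ is \emph{admissible} if
$\Omega(u_j|u_k)$ is finite and non-zero for all $j\neq k$. In particular,
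parameters of the same color are distinct. We write $S_\alpha(\bv|\bu)$ for the
right-hand side of \eqref{eq:sum}, which makes sense for arbitrary functions
$\alpha_s$.

\begin{prop}\label{prop:resS}
Let $v_j$ and $u_j$ vary near the $j$-th element of an admissible set and carry its
color, and let $\alpha$ be holomorphic near this set. Then $S_\alpha(\bv|\bu)$ is
holomorphic, and
\begin{equation}\label{eq:resS}
S_\alpha(\bv|\bu)\big|_{v_k=u_k}
=-c\,\alpha'(u_k)\,\Omega(\bu_k|u_k)\,\Omega(\bv_k|u_k)\,
S_{\alpha^{(k)}}(\bv_k|\bu_k)+\cdots,
\end{equation}
where the omitted terms contain values of $\alpha$ but no derivative, and
\begin{equation}\label{eq:mod}
\alpha^{(k)}(z)=\alpha(z)\,\frac{\Omega(u_k|z)}{\Omega(z|u_k)}\,.
\end{equation}
\end{prop}

\begin{proof}
By propositions \ref{prop:res} and \ref{prop:closed}, the only singularities of the
rational coefficients of \eqref{eq:sum} in this neighborhood are simple poles at
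$v_j=u_j$. The pole at $v_k=u_k$ occurs when $v_k$ and $u_k$ are both in the parts
$\mathrm I$ or both in the parts $\mathrm{II}$. Fix partitions of $\bv_k$ and
$\bu_k$, and let $W$ be their rational coefficient in the sum formula for
$(\bv_k|\bu_k)$. By \eqref{eq:res}, the polar parts of the coefficients in the two
cases are
\begin{equation*}
\pm\,g(u_k,v_k)\;\Omega(u_k|\bv_\so)\,\Omega(\bv_\st|u_k)\,
\Omega(\bu_\so|u_k)\,\Omega(u_k|\bu_\st)\;W\,.
\end{equation*}
They multiply $\alpha(v_k)\alpha(\bv_\so)\alpha(\bu_\st)$ and
$\alpha(u_k)\alpha(\bv_\so)\alpha(\bu_\st)$ respectively. Summing over partitions,
\begin{equation*}
S_\alpha(\bv|\bu)=g(u_k,v_k)\big(\alpha(v_k)-\alpha(u_k)\big)\,
\Omega(\bu_k|u_k)\,\Omega(\bv_k|u_k)\,S_{\alpha^{(k)}}(\bv_k|\bu_k)+reg.,
\end{equation*}
where $reg.$ is a polynomial in the values of $\alpha$ whose coefficients have no
pole at $v_k=u_k$. So the pole cancels for every $k$, and setting $v_k=u_k$ gives
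\eqref{eq:resS}.
\end{proof}

\section{Gaudin formula for the norm}\label{sec:gaudin}

\subsection{The Gaudin matrix}

With $\Gamma_j$ as in \eqref{eq:BE}, set
\begin{equation}\label{eq:G}
G_{j,k}(\bu)=-c\,\frac{\partial}{\partial u_k}\ln\Gamma_j(\bu)\,,\qquad
X_j=-c\,\frac{\alpha'(u_j)}{\alpha(u_j)}\,,\qquad j,k=1,\dots,N\,.
\end{equation}
Grouping the indices by color gives the block matrix of \cite{LPR}. The matrix $G$
is the sum of $\mathrm{diag}(X_1,\dots,X_N)$ and a matrix that depends only on $\bu$.
The rows of the latter sum to zero, since $\Omega$ depends only on differences.
Hence, for $N\geq1$,
\begin{equation}\label{eq:detG}
\frac{\partial\det G}{\partial X_k}=\det\,(G_{i,j})_{i,j\neq k}\,,\qquad
\det G\,\big|_{X_1=\dots=X_N=0}=0\,.
\end{equation}
We also set
\begin{equation*}
\Pi(\bu)=\prod_{j\neq k}\Omega(u_j|u_k)
=\prod_{s=0}^{n-1}\prod_{k\neq l}\gamma_s(u^{(s)}_k,u^{(s)}_l)\,
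\prod_{s=1}^{n-1}\frac{h(\bu^{(s)},\bu^{(s-1)})}{g(\bu^{(s)},\bu^{(s-1)})}\,.
\end{equation*}
Admissibility of $\bu$ is exactly the condition that the factors of $\Pi$ and the
rational terms in the entries of $G$ be finite. It is thus implicit in the Gaudin
formula.

\subsection{Norm of on-shell Bethe vectors}

As in \cite{LPR}, the scalar product at complex values of the parameters is given
by \eqref{eq:sum}, with the $\alpha_s$ regarded as free functions.

\begin{thm}\label{thm:gaudin}
Let $\bu$ be admissible, let $\alpha$ be holomorphic near $\bu$, and suppose that
the Bethe equations \eqref{eq:BE} hold. Then
\begin{equation}\label{eq:gaudin}
\lim_{\bv\to\bu}S(\bv|\bu)=S_\alpha(\bu|\bu)=\Pi(\bu)\,\det G(\bu)\,.
\end{equation}
\end{thm}

\begin{proof}
The limit exists by proposition \ref{prop:resS}. We prove the second equality by
induction on $N$, for all $\alpha$ at once. Both sides equal $1$ for $N=0$.

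Let $N\geq1$ and fix $\bu$. The function $\alpha$ can be chosen independently near
each $u_j$. The Bethe equations fix the values $\alpha(u_j)\neq0$ and leave the
$X_j$ arbitrary. We have
\begin{equation*}
S_\alpha(\bu|\bu)=\frac{\partial^N}{\partial v_1\cdots\partial v_N}
\Big[S_\alpha(\bv|\bu)\prod_{j=1}^N(v_j-u_j)\Big]_{\bv=\bu}\,.
\end{equation*}
Each term of \eqref{eq:sum} becomes holomorphic inside the bracket. Differentiating
term by term shows that $S_\alpha(\bu|\bu)$ is a polynomial in the $\alpha(u_j)$
and $\alpha'(u_j)$. So both sides of \eqref{eq:gaudin} are polynomials in
$X_1,\dots,X_N$, and it suffices to compare their first derivatives and their
values at the origin.

\emph{Derivatives.} Vary $\alpha$ near $u_k$ only, keeping $\alpha(u_k)$ fixed.
Formula \eqref{eq:resS} and the equation $\Gamma_k=1$ give
\begin{equation*}
\frac{\partial S_\alpha(\bu|\bu)}{\partial X_k}
=\Omega(u_k|\bu_k)\,\Omega(\bu_k|u_k)\,S_{\alpha^{(k)}}(\bu_k|\bu_k)\,.
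\end{equation*}
By \eqref{eq:mod}, the functions \eqref{eq:BE} built from $\alpha^{(k)}$ and $\bu_k$
are the original $\Gamma_j$ with $j\neq k$. Thus $\bu_k$ is on-shell for
$\alpha^{(k)}$, with Gaudin matrix $(G_{i,j})_{i,j\neq k}$. By the induction
hypothesis and \eqref{eq:detG}, the derivative equals
$\Pi(\bu)\,\partial\det G/\partial X_k$.

\emph{Value at the origin.} Take $\alpha$ constant near each $u_j$, and let
$\bv=\bu+t$ with $t\neq0$ small. Then $\bv$ is on-shell as well. Multiplying the
Bethe equations over $\bu_\st$ and over $\bv_\so$ gives
\begin{equation*}
\alpha(\bu_\st)\,\Omega(\bu_\so|\bu_\st)=\Omega(\bu_\st|\bu_\so)\,,\qquad
\alpha(\bv_\so)\,\Omega(\bv_\st|\bv_\so)=\Omega(\bv_\so|\bv_\st)\,.
\end{equation*}
Substituting in \eqref{eq:sum} and using $Z^\top=Z^{-1}$, we find
\begin{equation}\label{eq:orth}
S_\alpha(\bv|\bu)=\sum_{\rm part}\Omega(\bu_\st|\bu_\so)\,\Omega(\bv_\so|\bv_\st)\,
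Z^\top(\bv_\st|\bu_\st)\,Z(\bv_\so|\bu_\so)=(Z^\top*Z)(\bv|\bu)=0\,.
\end{equation}
Letting $t\to0$ gives $S_\alpha(\bu|\bu)=0$, in agreement with \eqref{eq:detG}.
\end{proof}

\begin{rmk}
In \cite{LPR} the value at the origin is found by taking $\alpha(\bu)$ out of the
sum \eqref{eq:sum}. When $\bv_\so$ and $\bu_\so$ carry different indices, however,
$\alpha(\bv_\so)\alpha(\bu_\st)$ need not tend to $\alpha(\bu)$. We have therefore
used the Bethe equations, as in \cite{HLPRSb}. There the analogue of
\eqref{eq:orth} is deduced from the orthogonality of the eigenvectors of the
transfer matrix.
\end{rmk}

\section{Conclusion}

The sum formula and the Gaudin formula for $\fo_{2n+1}$ invariant models both follow
from the exchange relation \eqref{eq:exchange} and the triangular equation
\eqref{eq:main}. The same equation gives the closed expression \eqref{eq:closed}
for the highest coefficient.

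The proofs use that $\Omega$ is multiplicative and rational in the differences of
the parameters, but not its explicit form \eqref{eq:Omega}. We therefore expect
them to apply to the $\mathfrak{sp}_{2n}$ and $\fo_{2n}$ Bethe vectors of
\cite{LPRcl}, once the one-particle normalizations and the shifts $c_s$ are
adjusted. We have not carried this out.

\end{document}
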